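\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\dG}{\partial\Gamma}
\newcommand{\gd}{\delta}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Special affine representations: short proofs]{Short proofs for the special affine representations of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucher attached an affine isometric action to every hyperbolic group whose Gromov product is a positive kernel on the boundary densities of mean zero. We give elementary proofs of his four theorems about it: the linear part is mixing and the cocycle is non-trivial in reduced cohomology; the action exists exactly when the distance is roughly conditionally negative; the cocycle equidistributes; and the action is irreducible. All the estimates come from the easy half of the shadow lemma. Equidistribution is obtained in norm, and not only weakly.
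\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{Key words:} Affine actions, reduced cohomology, Patterson--Sullivan measures, conditionally negative distances, Knapp--Stein operators.}

\section{Introduction}

A hyperbolic group acts by push-forward on the densities of total mass one on its boundary. These densities form an affine space. If the energy defined by the Gromov product is non-negative on their differences, completion gives an isometric action on an affine Hilbert space. This extension of the special representations of $SO(n,1)$, $SU(n,1)$ and of automorphism groups of trees \cite{KV} is due to Boucher \cite{B}. The purpose of this note is to prove the results of \cite{B} directly from the way the group moves these densities.

\subsection{Statement of the results}
Let $\Ga$ be a non-elementary hyperbolic group, and $d$ a left-invariant, roughly geodesic, strongly hyperbolic distance on $\Ga$, quasi-isometric to a word distance. Write $|g|=d(e,g)$ and $B(r)=\{g:|g|\le r\}$. Let $(x,y)$ be the Gromov product at $e$ on $\oG=\Ga\cup\dG$, let $\gd$ be the critical exponent, and let $\nu$ be the Patterson--Sullivan probability. We set
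\[
P_g=\frac{dg_*\nu}{d\nu},\qquad \pi_1(g)\vp=P_g\cdot(\vp\circ g^{-1}),\qquad c(g)=\pi_1(g)\one-\one .
\]
Thus $\pi_1(g)\vp$ is the density of $g_*(\vp\nu)$, and $c$ is a cocycle with values in the space $L^2_0(\nu)$ of functions of mean zero. The operator $I'$ and the Knapp--Stein operators $I_s$ on $L^2(\nu)$ are
\[
I'\vp(z)=\int(\xi,z)\,\vp(\xi)\,d\nu(\xi),\qquad
I_s\vp(z)=\int e^{2(1-s)\gd(\xi,z)}\vp(\xi)\,d\nu(\xi).
\]
An operator is called \emph{positive} if its quadratic form is non-negative. If $I'$ is positive on $L^2_0(\nu)$, we divide this space by the null vectors of $E(\vp,\psi)=\langle I'\vp,\psi\rangle$ and complete it to a Hilbert space $H'_1$. The image of $\vp$ is denoted $[\vp]$. The \emph{special affine action} on $H_1'$ is $A(g)v=\pi_1(g)v+c(g)$.

\begin{thm}\label{thm:1}
Suppose that $I'$ is positive on $L^2_0(\nu)$. Then $(\pi_1,H'_1)$ is a mixing unitary representation, and the class of $c$ in $\overline H{}^1(\Ga,\pi_1)$ is non-zero.
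\end{thm}

In \cite{B} the second assertion rests on harmonic cocycles, a limit formula of Erschler and Ozawa \cite{EO}, and the theorem that the drift of a random walk on $\Ga$ is positive. We keep the idea of comparing the cocycle with the drift, but we only need a variance inequality and the uniform measure on one large ball.

The distance $d$ is \emph{$\Ga$-roughly conditionally negative} if $\|a(g)-a(h)\|^2-\kappa\, d(g,h)$ is bounded for some $\kappa>0$ and some cocycle $a$ of an affine isometric action of $\Ga$ on a Hilbert space.

\begin{thm}\label{thm:2}
These three conditions are equivalent:
\begin{enumerate}
\item $d$ is $\Ga$-roughly conditionally negative;
\item $I_s$ is positive on $L^2(\nu)$ for every $s\in(\frac12,1]$;
\item $I'$ is positive on $L^2_0(\nu)$.
\end{enumerate}
\end{thm}

Condition (2) is the existence of the complementary series on $(\frac12,1]$. The implication (1)$\Rightarrow$(2) is quoted without proof in \cite{B}. For exactly conditionally negative distances see \cite{Bcomp} and \cite{BP}. The rough case follows from \cite[Thm.~7]{Bgap}, which belongs to a general construction of boundary representations. We give a direct proof by Patterson's method, in the spirit of \cite{Bcomp,Bgap}.

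Call a sequence of functions $a_n:\Ga\to\BC$ \emph{spread} if there are $C>0$ and $r_n\to\infty$ with $|a_n|\le Ce^{-\gd r_n}\one_{B(r_n)}$. An \emph{approximation of $\nu$} is a spread sequence of probabilities $\nu_n$ on $\Ga$ that converges weakly to $\nu$ on $\oG$. The spherical approximations of \cite{B} are a special case.

\begin{thm}\label{thm:3}
Suppose that $I'$ is positive on $L^2_0(\nu)$, and let $(\nu_n)$ be an approximation of $\nu$. For all $v\in H'_1$ and $f\in C(\oG)$,
\[
\sum_{g\in\Ga}f(g)\nu_n(g)\,A(g)v\longrightarrow[f|_{\dG}-\nu(f)]\qquad\text{in the norm of }H'_1 .
\]
In particular, if $\nu(f)=0$ then, for all $w\in H'_1$,
\[
\sum_{g\in\Ga}f(g)\nu_n(g)\big(c(g)+w-\pi_1(g)w\big)\longrightarrow[f|_{\dG}].
\]
\end{thm}

The weak form of the second limit is obtained in \cite{B} by passing to the dual representation, comparing $I'c$ with the Busemann cocycle and estimating double sums. We observe instead that the averages are uniformly bounded \emph{as functions on the boundary}. Their weak limit is then easy to find, and the compactness of $I'$ gives convergence in norm. Uniform bounds on averages of Poisson kernels were used in a similar way by Bader and Muchnik \cite{BM} and by Garncarek \cite{G} for the quasi-regular representation.

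\begin{thm}\label{thm:4}
Suppose that $I'$ is positive on $L^2_0(\nu)$. The identity is the only continuous affine map of $H'_1$ that commutes with $A(\Ga)$. Moreover $A$ is irreducible in the sense of \cite{N}: its only non-empty closed invariant affine subspace is $H'_1$.
\end{thm}

Both assertions can be read off Theorem \ref{thm:3}, without the criterion of \cite{BPV} used in \cite{B}.

\begin{rem}
Three points should be noted when comparing with the statements of \cite{B}.

(a) The equidistribution formula is printed there with a factor $\frac12$ in front of the sum. Theorem \ref{thm:3} shows that this factor must be removed. It comes from a $\frac12$ that is present in the computation of $I'c$ in \cite[\S4]{B} but missing from the formula stated there.

(b) The range of $s$ in Theorem \ref{thm:2} has to end at $1$. For $s>1$ the kernel of $I_s$ is continuous, non-zero and vanishes on the diagonal, so it is not positive (see also \cite{BP}).

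(c) We allow $E$ to be degenerate. This makes Theorems \ref{thm:1}, \ref{thm:3} and \ref{thm:4} more general, and it is the sense in which positivity is established in \cite{B}.
\end{rem}

\subsection{Organisation}
Section \ref{sec:prelim} lists the background we use and proves the geometric estimates. Section \ref{sec:rep} constructs the representation and shows that it is mixing. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:coh}, and Theorems \ref{thm:3} and \ref{thm:4} in Section \ref{sec:irr}. These two sections are independent, and Theorem \ref{thm:1} does not need Subsection \ref{sub:equi}. No result of \cite{B} is assumed.

\subsection{Notations and conventions}
We write $u\prec v$ for $u\le Cv$ and $u\lesssim v$ for $u\le v+C$, where $C$ is a constant, and $u\asymp v$ for $u\prec v\prec u$. Integrals $\int f\,d\mu$ are also written $\mu(f)$. Scalars are complex; the same proofs work over the reals.

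\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic groups}
On $\Ga$ the Gromov product is $(x,y)=\frac12(|x|+|y|-d(x,y))$. Put $|\xi|=\infty$ for $\xi\in\dG$. We use two standard facts.
\begin{itemize}
\item[(G1)] By strong hyperbolicity \cite{NS}, the Gromov product extends to a continuous map from the compact metrisable space $\oG\times\oG$ to $[0,\infty]$. It is infinite exactly on the diagonal of $\dG$, and it satisfies $(x,y)\le|x|$ and $\min\{(x,z),(z,y)\}\lesssim(x,y)$.
\item[(G2)] For $z\in\oG$ and a real number $0\le r\le|z|$, there is $x\in\Ga$ with $|x|\lesssim r\lesssim(x,z)$. (Take $x$ on a rough geodesic from $e$ to $z$.)
\end{itemize}
By (G1) and compactness, every $u\in C(\oG)$ satisfies
\begin{equation}\label{eq:uc}
\omega_u(r):=\sup\{|u(x)-u(y)|:(x,y)\ge r\}\longrightarrow0\qquad(r\to\infty).
\end{equation}
The next identity follows from the definition when $x,y\in\Ga$, and extends to $\oG$ by continuity:
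\begin{equation}\label{eq:base}
(gx,gy)=(x,y)+|g|-(g^{-1},x)-(g^{-1},y).
\end{equation}
The Busemann function $b_y(g)=|g|-2(g,y)$ is continuous in $y\in\oG$. For $y\in\Ga$ it equals $d(g,y)-|y|$.

\subsection{Patterson--Sullivan theory}
A probability $\mu$ on $\oG$ is \emph{$t$-conformal} if $dg_*\mu(y)=e^{-tb_y(g)}d\mu(y)$ for all $g\in\Ga$. Our last piece of background is due to Coornaert \cite{C}; see \cite[\S2]{BHM} for roughly geodesic distances.
\begin{itemize}
\item[(PS)] One has $\gd>0$ and $\#B(r)\asymp e^{\gd r}$ for $r\ge0$. There is a unique $\gd$-conformal probability carried by $\dG$, namely $\nu$.
\end{itemize}
In particular $P_g(\xi)=e^{-\gd b_\xi(g)}$. The following lemma is the easy half of Sullivan's shadow lemma \cite{S}.

\begin{lem}\label{lem:shadow}
Let $U(z,r)=\{y\in\oG:(z,y)\ge r\}$. There is $L\ge0$ such that, for all $z\in\oG$ and all real $0\le r\le|z|$, some $x\in B(r+L)$ satisfies $b_y(x)\le L-r$ for every $y\in U(z,r)$. Consequently
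\[
\mu(U(z,r))\prec e^{-\gd r}\qquad\text{and}\qquad\#\big(U(z,r)\cap B(R)\big)\prec e^{\gd(R-r)},
\]
uniformly in $z\in\oG$, in $r,R\ge0$, and in the $t$-conformal probabilities $\mu$ with $t\ge\gd$.
\end{lem}

\begin{proof}
Take $x$ from (G2). By (G1), $r\lesssim(x,y)$ for $y\in U=U(z,r)$, which gives the first claim. It follows that $1\ge x_*\mu(U)\ge e^{t(r-L)}\mu(U)$, so $\mu(U)\le\min\{1,e^{t(L-r)}\}\le e^{\gd(L-r)}$. If $y\in U\cap B(R)$, then $d(x,y)=|y|+b_y(x)\le R-r+L$, and (PS) bounds the number of such $y$. Finally, $U$ is empty when $r>|z|$.
\end{proof}

Summing over the sets $\{r+k\le(z,\cdot)<r+k+1\}$, $k=0,1,\dots$, we obtain for each fixed $0\le\gl<\gd$, with the same uniformity,
\begin{equation}\label{eq:ui}
\int_{U(z,r)}e^{\gl(z,y)}\,d\mu(y)\prec e^{-(\gd-\gl)r}.
\end{equation}
With $r=0$, Schur's test shows that $I_s$ is bounded on $L^2(\nu)$ for $\frac12<s\le1$.

A long element $g$ carries almost all the mass of a density to a neighbourhood of $g$:

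\begin{lem}\label{lem:contract}
For $\vp\in L^2(\nu)$ and $u\in C(\oG)$,
\[
\int u\;\pi_1(g)\vp\,d\nu-u(g)\,\nu(\vp)\longrightarrow0\qquad(|g|\to\infty).
\]
\end{lem}

\begin{proof}
The difference is $\int(u(g\xi)-u(g))\vp(\xi)\,d\nu(\xi)$. By \eqref{eq:base} with $y=e$, we have $(g\xi,g)=|g|-(g^{-1},\xi)$. So $|u(g\xi)-u(g)|\le\omega_u(|g|/2)$ outside the set $U(g^{-1},|g|/2)$, whose measure tends to $0$ by Lemma \ref{lem:shadow}.
\end{proof}

\subsection{Equidistribution}\label{sub:equi}
As in \cite[\S2]{B}, a partition of the boundary provides an approximation of $\nu$. Enumerate $\Ga$. For $\xi\in\dG$, let $\sigma_n(\xi)$ be the first $x\in B(n+L)$ with $b_\xi(x)\le L-n$; it exists by Lemma \ref{lem:shadow}. Then
\begin{equation}\label{eq:cells}
P_g\ge e^{\gd(n-L)}\qquad\text{on the Borel set }V_n(g)=\{\sigma_n=g\}.
\end{equation}
Since $\nu(P_g)=1$, the probabilities $\nu_n(g)=\nu(V_n(g))$ form a spread sequence. Since $2(\sigma_n(\xi),\xi)\ge n-L$, they converge to $\nu$ by \eqref{eq:uc}.

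We write $\pi_1(a)=\sum_ga(g)\pi_1(g)$ for a finitely supported function $a$ on $\Ga$.

\begin{prop}\label{prop:average}
Let $\vp\in L^\infty(\nu)$. The following limits hold weakly in $L^2(\nu)$.
\begin{enumerate}
\item[(a)] If $(a_n)$ is spread and $\nu(\vp)=0$, then $\pi_1(a_n)\vp\to0$.
\item[(b)] If $(\nu_n)$ is an approximation of $\nu$ and $f\in C(\oG)$, then $\pi_1(f\nu_n)\vp\to\nu(\vp)f|_{\dG}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\xi\in\dG$, and sort the elements $g$ by the integer parts $j$ of $|g|$ and $k\le j$ of $(g,\xi)$. By Lemma \ref{lem:shadow}, the class $(j,k)$ has $\prec e^{\gd(j-k)}$ elements, and each of them has $P_g(\xi)\prec e^{\gd(2k-j)}$. Hence, uniformly in $\xi$ and $R$,
\[
\sum_{g\in B(R)}P_g(\xi)\prec\sum_{0\le k\le j\le R}e^{\gd k}\prec e^{\gd R}.
\]
So $\pi_1(a_n)\vp$ is bounded in $L^\infty(\nu)$ for every spread sequence $(a_n)$, and it suffices to test convergence against $u\in C(\oG)$. As $\sum_g|a_n(g)|$ is bounded and $a_n\to0$ pointwise, Lemma \ref{lem:contract} gives
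\[
\int u\;\pi_1(a_n)\vp\,d\nu=\nu(\vp)\sum_ga_n(g)u(g)+o(1).
\]
This proves (a). Taking $a_n=f\nu_n$ proves (b), because $\nu_n(fu)\to\nu(fu)$.
\end{proof}

\section{The special representation}\label{sec:rep}

\begin{lem}\label{lem:kernel}
The operator $I'$ is self-adjoint and compact on $L^2(\nu)$. For $\vp\in L^2(\nu)$, the formula defining $I'\vp(z)$ gives a continuous function of $z\in\oG$.
\end{lem}

\begin{proof}
By \eqref{eq:ui} with $\gl=\gd/2$, we have $\int_{U(z,r)}(\xi,z)^2d\nu(\xi)\prec e^{-\gd r/2}$. Taking $r=0$ shows that the real symmetric kernel of $I'$ is square integrable. Letting $r\to\infty$ shows, by Cauchy--Schwarz, that $I'\vp$ is the uniform limit on $\oG$ of the continuous functions $z\mapsto\int\min\{(\xi,z),r\}\vp(\xi)\,d\nu(\xi)$.
\end{proof}

\begin{prop}\label{prop:mixing}
If $I'$ is positive on $L^2_0(\nu)$, then $\pi_1$ induces a mixing unitary representation on $H'_1$.
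\end{prop}

\begin{proof}
Let $\vp,\psi\in L^2_0(\nu)$. The last three terms of \eqref{eq:base} each depend on at most one of $x,y$. Therefore
\[
E(\pi_1(g)\vp,\pi_1(g)\psi)=\iint(g\xi,g\eta)\,\vp(\xi)\overline{\psi(\eta)}\,d\nu(\xi)d\nu(\eta)=E(\vp,\psi).
\]
As in \cite{B}, mixing comes from contraction: Lemma \ref{lem:contract} with $u=\overline{I'\psi}$ gives $E(\pi_1(g)\vp,\psi)\to0$ as $|g|\to\infty$. Both properties pass to $H'_1$ by density.
\end{proof}

\section{Cohomology and positivity}\label{sec:coh}

We begin with Boucher's analogue of the Kuhn--Vershik formula. It needs no positivity assumption.

\begin{prop}\label{prop:KV}
The function $g\mapsto E(c(g),c(g))-|g|$ is bounded on $\Ga$.
\end{prop}

\begin{proof}
The function $p=I'\one$ is bounded on $\oG$ by Lemma \ref{lem:kernel}. Integrating \eqref{eq:base} against $\nu\otimes\nu$ gives $E(P_g,P_g)=|g|+\nu(p)-2p(g^{-1})$. Since $c(g)=P_g-\one$, it remains to note that $E(P_g,\one)=\nu(pP_g)$ and $E(\one,\one)=\nu(p)$ lie in $[0,\sup p]$.
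\end{proof}

Below we use that every cocycle $a$ of an affine isometric action satisfies $\|a(g^{-1}h)\|=\|a(g)-a(h)\|$.

\subsection{Reduced cohomology}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is Proposition \ref{prop:mixing}. For a cocycle $a$ and a symmetric finitely supported probability $\gb$ on $\Ga$, put $\|a\|_\gb^2=\sum_g\gb(g)\|a(g)\|^2$. Then
\begin{equation}\label{eq:var}
\|a\|^2_{\gb*\gb}=\sum_{g,h}\gb(g)\gb(h)\|a(g)-a(h)\|^2
=2\|a\|_\gb^2-2\Big\|\sum_g\gb(g)a(g)\Big\|^2\le2\|a\|_\gb^2 .
\end{equation}
(This is the simplest case of a well-known diffusive bound, see \cite{NP}.)

Let $\gb$ be uniform on $B(R)$. By Lemma \ref{lem:shadow} and (PS), $\gb(U(z,r))\prec e^{-\gd r}$. Integrating in $r$ gives $\sum_h\gb(h)(z,h)\le C$, with $C$ independent of $z$ and $R$. Fix $R$ so large that $\sum_h\gb(h)|h|\ge2C+1$. Since $|gh|=|g|+|h|-2(g^{-1},h)$, we have
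\[
\sum_h\gb(h)|gh|\ge|g|+1\qquad\text{for all }g\in\Ga.
\]
By induction $\sum_g\gb^{*n}(g)|g|\ge n$. By Proposition \ref{prop:KV}, $\|c\|^2_{\gb^{*n}}\ge n-C'$ for some constant $C'$.

Now let $w\in H'_1$ and $a(g)=c(g)+w-\pi_1(g)w$. For large $n=2^k$, applying \eqref{eq:var} $k$ times gives
\[
\sqrt{n-C'}\le\|c\|_{\gb^{*n}}\le\|a\|_{\gb^{*n}}+2\|w\|\le\sqrt n\,\|a\|_\gb+2\|w\|.
\]
Divide by $\sqrt n$ and let $k\to\infty$ to get $\|a\|_\gb\ge1$. Thus every coboundary differs from $c$ by at least $1$ at some point of the finite set $B(R)$, and $c$ is not a pointwise limit of coboundaries.
\end{proof}

\begin{rem}
For any symmetric finitely supported $\gb$, the last paragraph gives $\|a\|_\gb^2\ge\lim_n\frac1n\sum_g\gb^{*n}(g)|g|$. So $c$ remains non-trivial in reduced cohomology on every subgroup that carries such a $\gb$ with positive drift, as in \cite[\S4]{B}.
\end{rem}

\subsection{Positivity of the Knapp--Stein operators}
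To remove the bounded error in condition (1) of Theorem \ref{thm:2} we need the double ergodicity of $\nu$. This is a theorem of Bader and Furman \cite{BF}, but here it follows quickly from Proposition \ref{prop:average}.

\begin{lem}\label{lem:double}
Every $\Ga$-invariant $F\in L^\infty(\nu\otimes\nu)$ is constant.
\end{lem}

\begin{proof}
The bilinear form $Q(\vp,\psi)=\iint F(\xi,\eta)\vp(\xi)\psi(\eta)\,d\nu(\xi)d\nu(\eta)$ is $\pi_1$-invariant. Let $\vp,\psi$ be bounded, with $\nu(\psi)=0$. Cut $\vp$ along the partition $(V_n(g))_g$, and pull back each piece by setting
\[
a_n^\xi(g^{-1})=\big(\pi_1(g^{-1})(\vp\one_{V_n(g)})\big)(\xi)=\frac{\vp\one_{V_n(g)}}{P_g}(g\xi).
\]
By \eqref{eq:cells}, the sequence $(a_n^\xi)_n$ is spread, with $r_n=n+L$ and a constant independent of $\xi$. By invariance, for every $n$,
\begin{align*}
Q(\vp,\psi)&=\sum_gQ\big(\pi_1(g^{-1})(\vp\one_{V_n(g)}),\,\pi_1(g^{-1})\psi\big)\\
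&=\int\Big(\int F(\xi,\cdot)\;\pi_1(a_n^\xi)\psi\;d\nu\Big)d\nu(\xi).
\end{align*}
The inner integral has modulus at most $\|F\|_\infty\|\psi\|_1\sum_g|a_n^\xi(g)|\prec1$, and it tends to $0$ by Proposition \ref{prop:average}(a). Hence $Q(\vp,\psi)=0$. Exchanging the variables, $Q(\vp,\psi)$ also vanishes whenever $\nu(\vp)=0$. So $Q(\vp,\psi)=\nu(\vp)\nu(\psi)Q(\one,\one)$ for all bounded $\vp,\psi$, and $F$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first two implications follow the lines of \cite{B}.

(3)$\Rightarrow$(1). Take $a=c$ and apply Proposition \ref{prop:KV}.

(2)$\Rightarrow$(3). Put $\gl=2(1-s)\gd$, and let $\vp$ be bounded with $\nu(\vp)=0$. For $0<\gl<\gd$,
\[
0\le\frac{\langle I_s\vp,\vp\rangle}{\gl}=\iint\frac{e^{\gl(\xi,\eta)}-1}{\gl}\,\vp(\xi)\overline{\vp(\eta)}\,d\nu(\xi)d\nu(\eta).
\]
The kernel is integrable by \eqref{eq:ui} and decreases to $(\xi,\eta)$ as $\gl\downarrow0$. So $E(\vp,\vp)\ge0$, and such $\vp$ are dense in $L^2_0(\nu)$.

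(1)$\Rightarrow$(2). Rescale $a$ so that $\kappa=1$, and fix $\gl=2(1-s)\gd\in[0,\gd)$. The function
\[
\theta(g,h)=\exp\big(\tfrac\gl2\,(d(g,h)-\|a(g)-a(h)\|^2)\big)
\]
is $\Ga$-invariant, and $m^{-1}\le\theta\le m$ for some $m$. Gaussian kernels on a Hilbert space are positive definite (Schoenberg, see \cite[App.~C]{BHV}). Hence so is the following kernel on $\Ga$:
\begin{equation}\label{eq:pd}
e^{\gl(g,h)}\theta(g,h)=e^{\gl|g|/2}\,e^{-\frac\gl2\|a(g)-a(h)\|^2}\,e^{\gl|h|/2}.
\end{equation}

For $t>\gd$, let $\mu_t$ be the probability on $\Ga$ proportional to $e^{-t|g|}$. It is $t$-conformal. By (PS), $\sum_ge^{-t|g|}\to\infty$ as $t\downarrow\gd$. Every limit point of $\mu_t$ is therefore carried by $\dG$ and $\gd$-conformal, so $\mu_t\to\nu$. Along some sequence $t\downarrow\gd$, the measures $\Theta_t=\theta\cdot(\mu_t\otimes\mu_t)$ converge weakly on $\oG\times\oG$, and the limit has the form $\Theta=F\cdot(\nu\otimes\nu)$ with $m^{-1}\le F\le m$. Since $\theta$ is invariant,
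\[
dg_*\Theta_t(x,y)=e^{-tb_x(g)-tb_y(g)}\,d\Theta_t(x,y).
\]
In the limit $g_*\Theta=(P_g\otimes P_g)\,\Theta$, which says that $F$ is invariant. By Lemma \ref{lem:double}, $F$ is a positive constant.

For $f\in C(\oG)$, the positivity of \eqref{eq:pd} now gives
\[
0\le\iint e^{\gl(x,y)}f(x)\overline{f(y)}\,d\Theta_t(x,y)\longrightarrow F\,\langle I_sf,f\rangle .
\]
To justify the limit, replace $e^{\gl(x,y)}$ by the continuous function $e^{\gl\min\{(x,y),r\}}$. By \eqref{eq:ui}, the integrals against $\Theta_t$ and $\Theta$ converge absolutely, and this replacement changes them by $O(e^{-(\gd-\gl)r})$, uniformly in $t$. As $C(\oG)$ has dense image in $L^2(\nu)$, the operator $I_s$ is positive.
\end{proof}

\section{Equidistribution and irreducibility of the special affine action}\label{sec:irr}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The sums are $\|f\|_\infty$-Lipschitz functions of $v$. By density we may therefore assume that $v$ is a bounded function of mean zero. Then $A(g)v=\pi_1(g)(\one+v)-\one$, and Proposition \ref{prop:average}(b) gives
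\[
\sum_gf(g)\nu_n(g)A(g)v=\pi_1(f\nu_n)(\one+v)-\nu_n(f)\longrightarrow f|_{\dG}-\nu(f)
\]
weakly in $L^2_0(\nu)$. Since $I'$ is compact, $\langle I'\psi_n,\psi_n\rangle\to0$ for every weakly null sequence $(\psi_n)$. So the convergence holds in the norm of $H'_1$. The second statement follows because $c(g)+w-\pi_1(g)w=A(g)(-w)+w$ and $\nu_n(f)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $\vp\in C(\dG)$ have mean zero, and extend $\one+\vp$ to a function $f\in C(\oG)$. Take an approximation $(\nu_n)$ of $\nu$, so that $\nu_n(f)\to1$. For large $n$,
\[
M_n=\frac1{\nu_n(f)}\sum_gf(g)\nu_n(g)A(g)
\]
is an affine combination of the maps $A(g)$. By Theorem \ref{thm:3}, $M_nv\to[\vp]$ for every $v\in H'_1$.

A non-empty closed invariant affine subspace is preserved by $M_n$, so it contains $[\vp]$. A continuous affine map $T$ that commutes with $A(\Ga)$ commutes with $M_n$, so
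\[
T[\vp]=\lim_nTM_n(0)=\lim_nM_nT(0)=[\vp].
\]
The vectors $[\vp]$ are dense in $H'_1$, and both assertions follow.
\end{proof}

\end{document}
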